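# The smoothness of semipositive metrics on line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a line bundle over a projective manifold carries a continuous Hermitian metric of semipositive curvature. Must it carry a smooth one? We show that it need not, and that no finite degree of differentiability helps. For big line bundles over surfaces we prove that a bounded semipositive metric exists if and only if a Hölder continuous one does, and if and only if a smooth one exists after a generically finite pull back.

## 1. Introduction

Let $L$ be a holomorphic line bundle over a connected projective manifold $X$. In a local holomorphic frame $e$, a metric on $L$ is written $|e|^2=e^{-\varphi}$. The metric is *semipositive* if its weights $\varphi$ are plurisubharmonic; singular weights are allowed. We call $L$ *$C^k$-semipositive* if it has a semipositive metric with weights of class $C^k$.

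Semiample bundles are $C^\infty$-semipositive, and $C^0$-semipositive bundles are nef. Neither implication can be reversed, as shown by nontorsion flat bundles and by [DPS, Example 1.7]. There remains the question whether $C^0$-semipositive bundles are $C^\infty$-semipositive. Metrics of strictly positive curvature can be smoothed, by Richberg's theorem [R]. For real $(1,1)$-classes, Filip and Tosatti found counterexamples on K3 surfaces [FT], but their classes are irrational. For line bundles the question seems to have remained open; see [T] for a survey. We answer it at every level of regularity.

**Theorem 1.1.** *For each $k=0,1,2,\dots$ there is a line bundle over a smooth projective surface that is $C^k$-semipositive but not $C^{k+1}$-semipositive. There are big line bundles with this property over threefolds and, if $k=0$, over surfaces.*

For a concrete example with $k=0$, let $C$ be a curve of genus $\ge2$ and $\Delta\subset C\times C$ the diagonal. Then $p_1^*K_C\otimes\mathcal O(\Delta)$ has a Lipschitz semipositive metric, but none of class $C^1$.

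The first assertion of Theorem 1.1 is the case $s=k+1/2$ of a sharper statement.

**Theorem 1.2.** *Let $s>0$ be a rational number that is not an even integer. There is a line bundle $L$ over a smooth projective surface $X$ that has exactly one semipositive metric, up to a constant factor. This metric is of class $C^k$ if and only if $k<s$.*

*When $s=1$, one can take $X$ rational, with a smooth double cover on which the metric pulls back to a real analytic one.*

In particular, smooth semipositivity does not descend along finite morphisms of smooth surfaces. For big bundles over surfaces, such failure of descent is the only source of examples.

**Theorem 1.3.** *For a nef and big line bundle $L$ over a smooth projective surface the following are equivalent.*

*(a) $L$ has a semipositive metric with locally bounded weights.*

*(b) $L$ has a Hölder continuous semipositive metric.*

*(c) The pull back of $L$ by some surjective morphism from a smooth projective surface is $C^\infty$-semipositive.*

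*These conditions hold if the curves on which $L$ has degree zero form a simple normal crossing divisor whose dual graph has no cycles.*

We do not know whether (a), (b) and (c) are equivalent without the assumptions on bigness and dimension.

The method is taken from Lempert and Vivas [LV], who used it to show that geodesics in the space of Kähler metrics need not be smooth. They play the uniqueness of solutions of a homogeneous Monge–Ampère equation against a symmetry with an isolated fixed point. The first order behavior along the resulting leaf of the Monge–Ampère foliation then constrains the Hessian at that point. In our setting there are no boundary values. Uniqueness comes instead from the density of the leaves, and the constraint comes from the quotient by the symmetry.

Several other ingredients have a history. The ruled surfaces of section 2 are of the kind introduced by Mumford [H, I.10]. Kummer surfaces exhibit a similar loss of smoothness for irrational classes, cf. [FT]. First order obstructions to smooth semipositivity, related to Ueda theory, are developed in [Wu], where Grauert's nef and big example and earlier work on it are also discussed.

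The bundle on $C\times C$ above is Keel's [Ke]. A continuous semipositive metric on this particular bundle can presumably also be extracted from [Wo]. Our tool for constructing metrics, Theorem 4.1, is an analogue of Keel's semiampleness criterion in characteristic $p$. Koike [Ko] obtained results of that kind for hypersurfaces with holomorphic tubular neighborhoods; we need neither smoothness nor a tubular neighborhood. Gluing by maxima goes back to [R].

Sections 2 and 3 prove Theorem 1.2. Section 4 treats big bundles.

## 2. The Monge–Ampère foliation

For smooth solutions of the homogeneous Monge–Ampère equation, $\partial\varphi$ is holomorphic along the leaves of the associated foliation; see [BK] and [LV, Proposition 2.1]. We shall need a version for one leaf and one derivative.

**Proposition 2.1.** *Let $\varphi(z,w)$ be a plurisubharmonic function of class $C^1$ on a bidisc centered at $0$. If $\varphi(z,0)$ is harmonic, then $a(z)=\varphi_w(z,0)$ is holomorphic.*

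*Proof.* Let $g(z)$ be one of $1,i,z,iz$. For small real $t\ne0$ the functions
$$\big(\varphi(z,tg(z))-\varphi(z,0)\big)/|t|$$
are subharmonic. As $t\to0^\pm$ they converge locally uniformly to $\pm2\operatorname{Re}(ga)$, which is therefore harmonic. Thus $a$ and $za$ are harmonic, and $0=(za)_{z\bar z}=a_{\bar z}$. ∎

We now construct a foliated surface with a symmetry. Fix an integer $m\ge2$, and let $\mathrm{SO}(3)$ act on $\mathbb P^1$ by rotations.

There are three rotations $R_1,R_2,R_3$, each by the angle $2\pi/m$, that generate a dense subgroup of $\mathrm{SO}(3)$. Indeed, as the axis of $R_2$ moves away from that of $R_1$, the angle of $R_1R_2^{-1}$ varies continuously and is not constant. So we can arrange that $R_1R_2^{-1}$ has infinite order. Its powers are then dense in the circle of rotations about some axis. If $R_3$ does not preserve this axis, the closure of our group contains two different circles, and is all of $\mathrm{SO}(3)$.

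Let $\Gamma$ be a cocompact Fuchsian group, acting on the upper half plane $\mathbb H$, whose quotient is a sphere with six cone points of order $m$:
$$\Gamma=\langle\gamma_1,\dots,\gamma_6\mid\gamma_j^m=\gamma_1\cdots\gamma_6=1\rangle .$$
Here each $\gamma_j$ is a rotation by $2\pi/m$. Define $\rho\colon\Gamma\to\mathrm{SO}(3)$ by
$$\rho(\gamma_j)=R_j,\qquad\rho(\gamma_{7-j})=R_j^{-1},\qquad j=1,2,3 .$$
Let $\Gamma_0$ be the kernel of the homomorphism $\Gamma\to\mathbb Z/m$ that sends $\gamma_1,\gamma_2,\gamma_3$ to $1$ and the other generators to $-1$. Every torsion element of $\Gamma$ is conjugate to a power of a generator, so $\Gamma_0$ is torsion free. Since $\mathrm{SO}(3)$ is connected and $\Gamma_0$ has finite index, $\rho(\Gamma_0)$ is still dense.

Let $\Gamma$ act diagonally on $\mathbb H\times\mathbb P^1$, and put
$$Y=(\mathbb H\times\mathbb P^1)/\Gamma_0,\qquad G=\Gamma/\Gamma_0,\qquad Q=Y/G .$$
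Then $Y$ is a ruled surface over the compact curve $\mathbb H/\Gamma_0$, and $Q$ is a normal projective surface.

Let $M$ be the $m$-th power of the tangent bundle along the rulings of $Y$, with the metric induced by the spherical metric on $\mathbb P^1$. Let $w$ be the standard affine coordinate on $\mathbb P^1$, or one obtained from it by a rotation. In the frame $(\partial/\partial w)^m$ the weight is
$$\varphi_0=2m\log(1+|w|^2).\tag{2.1}$$
This metric is $G$-invariant and semipositive, and $(i\partial\bar\partial\varphi_0)^2=0$. The leaves of its Monge–Ampère foliation are the images of the sets $\mathbb H\times\{w\}$.

**Proposition 2.2.** *Every semipositive metric on $M$ is a constant multiple of the metric (2.1).*

*Proof.* If $\varphi$ is the weight of such a metric, then $v=\varphi-\varphi_0$ is a globally defined, upper semicontinuous function on $Y$. It attains its maximum $\mu$. Lift $v$ to $\mathbb H\times\mathbb P^1$, and say $v(z_0,w_0)=\mu$. Since $\varphi_0$ depends only on $w$, the function $v(\cdot,w_0)$ is subharmonic, hence identically $\mu$. By invariance, $v=\mu$ on the dense set $\mathbb H\times\rho(\Gamma_0)w_0$. As $\{v\ge\mu\}$ is closed, $v\equiv\mu$. ∎

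**Proposition 2.3.** *The group $G$ acts freely on $Y$ away from twelve fixed points. At each of them there are coordinates $(z,w)$, with $w$ as in (2.1), in which a generator acts by*
$$(z,w)\mapsto(\zeta z,\zeta^{\pm1}w),\qquad\zeta=e^{2\pi i/m}.\tag{2.2}$$
*Both signs occur. The bundle $M$ and its metric descend to a line bundle $L_Q$ over $Q$ with a continuous metric.*

*Proof.* Up to the action of $\Gamma$, a point of $\mathbb H\times\mathbb P^1$ with nontrivial stabilizer consists of the fixed point of some $\gamma_j$ and one of the two poles of $\rho(\gamma_j)$. Its stabilizer is generated by $\gamma_j$ and maps isomorphically onto $G$. The rotation $\rho(\gamma_j)$ has multipliers $\zeta$ and $\zeta^{-1}$ at its two poles, which gives (2.2). Finally, the frame $(\partial/\partial w)^m$ is invariant under (2.2), so it descends to a frame of $L_Q$. ∎

## 3. The proof of Theorem 1.2

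The uniqueness in Proposition 2.2 persists on every surface that dominates $Q$.

**Lemma 3.1.** *Let $p\colon X\to Q$ be a surjective morphism from a smooth connected projective surface. Every semipositive metric on $p^*L_Q$ is a constant multiple of the pull back of (2.1).*

*Proof.* Let $\varphi$ be the weight of a semipositive metric, and $v=\varphi-p^*\varphi_0$. This function is upper semicontinuous on $X$, hence bounded above. Choose a nonempty Zariski open subset $U$ of the smooth part of $Q$ over which $p$ is an unramified covering, say with $r$ sheets. For $j=1,\dots,r$ put
$$v_j(y)=\frac1j\log\sum_{p(x)=y}e^{jv(x)},\qquad y\in U .$$
Locally $\varphi_0+v_j=j^{-1}\log\sum e^{j\varphi(x)}$, which is plurisubharmonic. Pulled back to $Y$, it defines a semipositive metric on $M$ off a proper analytic subset. As $v_j$ is bounded above, this metric extends to $Y$. By Proposition 2.2, $v_j$ is constant.

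The first $r$ power sums of $r$ numbers determine these numbers. So $v$ takes only finitely many values on the connected set $p^{-1}(U)$. There $v$ is locally the difference of a plurisubharmonic and a smooth function, and so belongs to $W^{1,1}_{\rm loc}$. Its gradient vanishes almost everywhere on each level set. Hence $v$ is almost everywhere equal to a constant $c$. The plurisubharmonic functions $\varphi$ and $p^*\varphi_0+c$ agree almost everywhere, and therefore everywhere. ∎

We shall also use Kawamata's covering lemma [La, Proposition 4.1.12].

**Proposition 3.2.** *Let $\sum D_i$ be a simple normal crossing divisor on a projective manifold $X_0$, and let $n_i$ be positive integers. There are a projective manifold $X$ and a finite surjective morphism $f\colon X\to X_0$ such that $f^*D_i=n_iD_i'$, where the $D_i'$ are smooth and $\sum D_i'$ has simple normal crossings.*

*Proof of Theorem 1.2.* Write $s=2n/m$ with integers $n\ge1$ and $m\ge2$, and construct $Q$ with this $m$. Near each of the twelve singular points of $Q$, the invariant function $F=w^m$ is holomorphic, and
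$$\varphi_0=2m\log\big(1+|F|^{2/m}\big).\tag{3.1}$$

Choose a fixed point at which the sign in (2.2) is plus. The corresponding singularity of $Q$ is resolved by blowing up the fixed point and dividing by $G$. The two charts of this resolution are
$$(x,\xi)=(z^m,\,w/z)\qquad\text{and}\qquad(x,\xi)=(w^m,\,z/w).$$
In them the exceptional curve $E_1$ is $\{x=0\}$, and $F=x\xi^m$, respectively $F=x$. So $F$ vanishes to order exactly one along $E_1$.

Resolve the other singular points in any way that gives a simple normal crossing exceptional divisor $\sum E_i$ on the resolution $X_0$. Apart from exceptional curves, each $F$ vanishes only along the strict transform of the image of $\{w=0\}$. There it vanishes to order $m$, because $G$ acts freely off the fixed points.

Apply Proposition 3.2 to $\sum E_i$, with multiplicity $n$ for $E_1$ and multiplicity $m$ for the other components. We obtain $f\colon X\to X_0$. Let $L$ be the pull back of $L_Q$ to $X$. By Lemma 3.1, the pull back of (2.1) is the only semipositive metric on $L$, up to a constant factor. It remains to find its regularity.

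The metric is real analytic off $\bigcup E_i'$. Near $\bigcup E_i'$, the divisor of $F\circ f$ has multiplicity exactly $n$ along $E_1'$, and all its other multiplicities are divisible by $m$. So locally
$$F\circ f=t^ng^m,$$
where $g$ is holomorphic and $t$ is a coordinate defining $E_1'$, or $t=1$ near points not on $E_1'$. Moreover $g\ne0$ at a general point of $E_1'$. By (3.1) the weight is
$$2m\log\big(1+|t|^s|g|^2\big).$$
Since $s$ is not an even integer, $|t|^s$ is of class $C^k$ near $t=0$ if and only if $k<s$. Therefore the weight is $C^k$ everywhere when $k<s$. When $k\ge s$, it fails to be $C^k$ at the points of $E_1'$ where $g\ne0$.

When $s=1$, take $m=2$ and omit the covering $f$. Now $G$ is generated by an involution, which is $(z,w)\mapsto(-z,-w)$ at all twelve fixed points. Let $\tilde Y$ be the blow up of $Y$ at these points, and $X=\tilde Y/G$. This surface is smooth. It is rational, since it maps to $\mathbb H/\Gamma\cong\mathbb P^1$ with general fiber $\mathbb P^1$. In the charts above, the unique semipositive metric has weights
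$$4\log(1+|x||\xi|^2)\qquad\text{and}\qquad4\log(1+|x|).$$
So it is Lipschitz but not $C^1$. Its pull back to the double cover $\tilde Y$ comes from $Y$, and is real analytic. ∎

The case $s=1$ can be read as a condition on the Hessian at the fixed point. By Proposition 2.1, a $C^1$ semipositive metric on $X$ would lift to a weight on $Y$ that is pluriharmonic up to $o(|z|^2+|w|^2)$. Uniqueness forces this weight to be (2.1), whose Levi form vanishes nowhere.

## 4. The smoothness of metrics on big line bundles

Fix a smooth metric on $L$, and let $\theta$ be the form given locally by $i\partial\bar\partial$ of its weights. Semipositive metrics then correspond to $\theta$-plurisubharmonic functions $u$, for which $\theta+i\partial\bar\partial u\ge0$.

Let $Z$ be the augmented base locus of $L$ [La, §10.3]. For a suitable ample $A$ and integer $l>0$, it is the common zero set of sections $\sigma_\nu$ of $L^l\otimes A^{-1}$. If $L$ is nef and big, Nakamaye's theorem [La, Theorem 10.3.5] says that $Z$ is the union of the positive dimensional subvarieties $V$ with $L^{\dim V}\cdot V=0$.

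**Theorem 4.1.** *Let $L$ be a big line bundle over a projective manifold $X$. Suppose $Z$ is covered by open subsets of $X$ over which $L$ has Hölder continuous semipositive metrics, and that these metrics agree on $Z$. Then $L$ has a Hölder continuous semipositive metric over $X$ that agrees with them on $Z$.*

*Proof.* If $Z$ is empty, $L$ is ample. Otherwise let $d$ denote the distance to $Z$. Give $A$ a metric of positive curvature, and put $\psi=l^{-1}\log\sum|\sigma_\nu|^2$. For some Kähler form $\omega$ and some $c,N>0$ we have
$$\theta+i\partial\bar\partial\psi\ge\omega,\qquad e^\psi\ge c\,d^N,\tag{4.1}$$
the latter by Łojasiewicz's inequality. Every positive power of $e^\psi$ is Hölder continuous and vanishes on $Z$.

Choose finitely many open sets $V_i\Subset U_i\Subset U_i'$, with the $V_i$ covering $X$, and $\theta$-plurisubharmonic functions $u_i$ on $U_i'$, as follows. Either $u_i$ represents one of the given metrics, or $U_i'$ misses $Z$ and $\theta+i\partial\bar\partial u_i=0$. All $u_i$ are Hölder continuous, with a common exponent $\gamma$. Put $\delta=\gamma/N$. Since the $u_i$ agree on $Z$,
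$$|e^{\delta u_i}-e^{\delta u_j}|\le c_1d^\gamma\qquad\text{on }U_i\cap U_j.\tag{4.2}$$
Where $d$ is small, this follows by comparison with the nearest point of $Z$, which lies in $U_i'\cap U_j'$. Elsewhere it follows from boundedness.

Choose smooth functions $\chi_i$ on $X$ that vanish on $V_i$ and equal a constant $\eta>0$ outside a compact subset of $U_i$. After scaling we may assume $i\partial\bar\partial\chi_i\le\omega$, so that $\psi-\chi_i$ is $\theta$-plurisubharmonic. With a constant $K>0$ put
$$H_i=e^{\delta u_i}+Ke^{\delta(\psi-\chi_i)}\quad\text{on }U_i,\qquad H(x)=\max\{H_i(x):x\in U_i\}.$$
Each $\delta^{-1}\log H_i$ is Hölder continuous and $\theta$-plurisubharmonic.

Suppose $x_0\in\partial U_i$, and choose $j$ with $x_0\in V_j$. At points of $U_i$ near $x_0$ we have $\chi_i=\eta$ and $\chi_j=0$. By (4.1) and (4.2),
$$H_j-H_i\ge\big(K(1-e^{-\delta\eta})c^\delta-c_1\big)\,d^\gamma\ge0,$$
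provided $K$ is large. Thus near any point $x_0$, the function $H$ is the maximum of those $H_i$ for which $x_0\in U_i$. So $\delta^{-1}\log H$ is Hölder continuous and $\theta$-plurisubharmonic on $X$. It equals $u_i$ on $Z\cap U_i$. ∎

The proof works with any $\psi$ that satisfies (4.1) and for which $e^\psi$ is Hölder continuous and vanishes on $Z$. If the $u_i$ and $e^\psi$ are Lipschitz and $N=1$, we may take $\gamma=\delta=1$, and the resulting metric is Lipschitz.

*Proof of Theorem 1.3.* Clearly (b) implies (a). If (c) holds, represent the smooth metric upstairs by a function, and take its maximum over the fibers of the morphism. This is a bounded $\theta$-plurisubharmonic function on a Zariski open set, and it extends. So (c) implies (a).

Here $Z$ is the union of the curves on which $L$ has degree zero; we may assume it is nonempty. Blow up points over $Z$ until its preimage $D=\sum D_i$ has simple normal crossings. Call the new surface $X'$, and keep the notation $L,\theta$ for the pull backs. The augmented base locus of $L$ on $X'$ is $D$. Consider the condition

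$(*)$ *$D$ is covered by open subsets of $X'$ over which $L$ has metrics with pluriharmonic weights, and these metrics agree on $D$.*

Suppose (a) holds, with weights $\varphi$. On $D_i$ the curvature is a positive measure of total mass zero, so $\varphi|D_i$ is harmonic. Near a point where $D=\{y=0\}$, use the weight $\varphi(x,0)$. Near a point where $D=\{xy=0\}$, use $\varphi(x,0)+\varphi(0,y)-\varphi(0,0)$. This gives $(*)$.

Under the hypothesis in the last sentence of the theorem, take $X'=X$. Each $L|D_i$ has degree zero, hence a flat metric. Since the dual graph has no cycles, these metrics can be rescaled to agree at the crossings. The same formulas again give $(*)$. It therefore suffices to deduce (b) and (c) from $(*)$.

By Theorem 4.1, $(*)$ yields a Hölder continuous $\theta$-plurisubharmonic function $u$ on $X'$. We push it down one blow up at a time. It is subharmonic, hence constant, on the exceptional curve. So it descends to a continuous function, which is $\theta$-plurisubharmonic off the center and hence everywhere.

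If $u$ had Hölder exponent $\gamma$, the descended function has exponent $\gamma/2$. To see this, take two points at a small distance $r$. If one is within $\sqrt r$ of the center, both values differ from the central value by $O(r^{\gamma/2})$. Otherwise their preimages are at distance $O(\sqrt r)$. This proves (b).

For (c), let $E=\sum a_iD_i$ be the fixed divisor of the sections $\sigma_\nu$ on $X'$. Removing $E$ leaves a linear system with finitely many base points, which is nef. Hence $L-E/l$ is ample. Apply Proposition 3.2 to $D$, with all multiplicities equal to $n=2\max a_i+1$. We obtain $f\colon X''\to X'$. Put $\theta'=f^*\theta$ and $E'=\sum a_iD_i'$.

The class $f^*L-(n/l)E'$ is ample. So $\mathcal O(E')$ has a smooth metric for which the squared norm $q$ of its canonical section satisfies
$$\theta'+i\partial\bar\partial\,\delta^{-1}\log q\ge\omega',\qquad\delta=l/n,\tag{4.6}$$
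with a Kähler form $\omega'$.

By $(*)$ there are a finite open cover of $X'$ and functions $u_i$ on its members that satisfy $\theta+i\partial\bar\partial u_i=0$ and agree on $D$. Take a subordinate partition of unity $\kappa_i$, and let $u=(\sum\kappa_iu_i)\circ f$. Where $u_j\circ f$ is defined,
$$\theta'+i\partial\bar\partial u=f^*\,i\partial\bar\partial\sum_i\kappa_i(u_i-u_j).$$
Near a point of $D$ we can write $u_i-u_j=\operatorname{Re}g$, with $g$ holomorphic and vanishing on $D$. Then $g\circ f$ is divisible by the $n$-th power of a local equation of $\sum D_i'$. By the choice of $n$, both $g\circ f$ and its first derivatives are $O(q)$. No second derivatives of $g$ occur in the last formula, because $\operatorname{Re}g$ is pluriharmonic. Hence
$$\theta'+i\partial\bar\partial u\ge-c\,q\,\omega'\qquad\text{on }X''\tag{4.7}$$
for some constant $c$.

The function $\Phi=\delta^{-1}\log(e^{\delta u}+Kq)$ is smooth. Where $q\ne0$, the convexity of $\log(e^a+e^b)$ together with (4.6) and (4.7) gives
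$$\theta'+i\partial\bar\partial\Phi\ge\frac{q\,(K-c\,e^{\delta u})}{e^{\delta u}+Kq}\;\omega'.$$
For large $K$ the right side is semipositive, and by continuity $\Phi$ is $\theta'$-plurisubharmonic everywhere. This proves (c). ∎

*Proof of Theorem 1.1.* Take $L\to X$ from Theorem 1.2 with $s=k+1/2$. This gives the first assertion.

Let $\varphi$ be the weight of the semipositive metric on $L$. Let $A$ be an ample bundle over $X$, with smooth positively curved weight $\varphi_A$. On the threefold $\mathbb P(L\oplus A)$ of quotient lines, the bundle $\mathcal O(1)$ has the $C^k$ semipositive weight
$$\log\big(|\xi_0|^2e^{\varphi}+|\xi_1|^2e^{\varphi_A}\big).$$
It is nef, with top self intersection $L^2+L\cdot A+A^2>0$, hence big. It restricts to $L$ on the section $\mathbb P(L)$, so it is not $C^{k+1}$-semipositive.

Finally, let $C$ have genus $g\ge2$, and let $L=p_1^*K_C\otimes\mathcal O(\Delta)$ on $C\times C$. The $\mathbb Q$-divisor $L'=p_1^*K_C+\Delta/2$ has degree $g-1$ on $\Delta$ and positive degree on every other curve, and $L'^2=3(g-1)/2$. So it is ample. It follows that $L=L'+\Delta/2$ is nef and big, with $Z=\Delta$.

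A local coordinate $z$ on $C$ gives coordinates $(z,z')$ on $C\times C$. With $w=z'-z$, it also gives a frame $e=dz/w$ of $L$ near $\Delta$. Another coordinate $\tilde z=h(z)$ gives the frame
$$\tilde e=\frac{h'(z)\,dz}{h(z')-h(z)}=\Big(1-\frac{h''(z)}{2h'(z)}\,w+O(w^2)\Big)\,e.\tag{4.8}$$
Thus the local metrics with $|e|=1$ agree on $\Delta$. Let $\sigma$ be the canonical section of $\mathcal O(\Delta)$. Since $L'$ is ample, $\psi=\log|\sigma|$ satisfies (4.1) with $N=1$, for a suitable metric on $\mathcal O(\Delta)$. By the remark after Theorem 4.1, $L$ has a Lipschitz semipositive metric.

Suppose $L$ had a semipositive metric of class $C^1$, with weights $\varphi$ in the frames $e$. By (4.8), $\varphi|\Delta$ is a globally defined subharmonic function, hence constant. By Proposition 2.1, $a(z)=\varphi_w(z,0)$ is holomorphic. Again by (4.8),
$$2\tilde a\,d\tilde z=2a\,dz+d\log h'.$$
If $\lambda|dz|^2$ is a smooth conformal metric on $C$, it follows that $\beta=2a\,dz+\partial\log\lambda$ is a globally defined $1$-form, with $d\beta=\bar\partial\partial\log\lambda$. By the theorems of Stokes and Gauss–Bonnet, the Euler characteristic of $C$ vanishes. This contradicts $g\ge2$. ∎
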